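\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\title[Free rational curves and convex K\"ahler manifolds]
{Free rational curves and the structure of convex K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex manifold is convex if all its rational curves are free. We show that a convex compact K\"ahler manifold admits a submersion, with convex rationally connected fibers, onto a K\"ahler manifold without rational curves. Together with the recent solution of the rationally connected case, this classifies convex K\"ahler manifolds: they are the bundles of rational homogeneous spaces over K\"ahler manifolds without rational curves. The proof is local around one rational equivalence class and does not use Mori theory.
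\end{abstract}

\maketitle

\section*{Introduction}

A compact complex manifold $X$ is called \emph{convex} if $H^1(\PP_1,f^*T_X)=0$ for every holomorphic map $f\colon\PP_1\to X$. This is the condition under which stable maps of genus zero are unobstructed [FP 97]. There are two obvious sources of examples: rational homogeneous spaces $G/P$, and manifolds containing no rational curve. Pandharipande [Pa 13] asked whether a convex rationally connected projective manifold must be homogeneous. An affirmative answer, which contains the Campana--Peternell conjecture, is given in the recent preprint [Con 26]. It remains to remove the assumptions of rational connectedness and projectivity.

{\bf Question:} Is every convex compact K\"ahler manifold built from these two kinds of examples?

The answer is yes.

{\bf Theorem (3.1)} {\it A compact K\"ahler manifold $X$ is convex if and only if there is a holomorphic submersion $\pi\colon X\to Y$ onto a compact K\"ahler manifold without rational curves, all of whose fibers are convex rationally connected projective manifolds.}

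{\bf Corollary (3.2)} {\it The convex compact K\"ahler manifolds are exactly the holomorphic fiber bundles with rational homogeneous fiber over compact K\"ahler manifolds without rational curves.}

The fiber or the base may be a point. In particular the rational quotient of a convex K\"ahler manifold, which a priori is only a meromorphic map, is everywhere defined and has no singular fibers.

The theorem follows from a statement about arbitrary compact K\"ahler manifolds. Let $\Lambda_x$ be the set of points which can be joined to $x$ by a chain of rational curves. In general this is only a countable union of subvarieties.

{\bf Theorem (2.1)} {\it Let $X$ be a compact K\"ahler manifold and $x\in X$. Suppose that all rational curves in $\Lambda_x$ are free in $X$. Then $\Lambda_x$ is a convex rationally connected projective submanifold. It is a fiber of a proper submersion from a neighborhood of $\Lambda_x$ onto a ball.}

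No assumption is made on the rational curves outside $\Lambda_x$. A relative version gives a criterion for the smoothness of a contraction which involves only one fiber (3.3).

The closest earlier results are the following. Demailly, Peternell and Schneider [DPS 94] showed that a compact K\"ahler manifold with nef tangent bundle has a finite \'etale cover which is a smooth Fano fibration over a torus. They also studied the smoothness of Mori contractions of such manifolds. Sol\'a Conde and Wi\'sniewski [SW 04, 4.4] proved that Mori contractions of convex projective manifolds are smooth. For projective $X$ one can therefore also approach (3.1) by iterating contractions. This is the method of Kanemitsu and Watanabe [KW 23] for varieties with nef tangent bundle in positive characteristic. The new points here are the K\"ahler case and the local statement.

We should be clear about the scope of this paper. The homogeneity of the fibers is much the deeper part of (3.2), and we do not prove it. It is taken from [Con 26] and enters only in (2.2) and (3.2). Theorems (2.1), (3.1) and (3.3) do not depend on that preprint.

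The proof compares two estimates for the dimension of $\Lambda_x$. By compactness, $\Lambda_x$ is at least as large as the locus swept out by free curves through a general point. By the smoothing of trees, it is at most as large as the ample part of $T_X$ on a single curve through $x$. Hence these ample parts have constant rank and define a foliation without singularities.

\section*{0. Notation and standard facts}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$.

{\bf (0.1)} A map $f\colon\PP_1\to X$, possibly constant, is \emph{free} if $f^*T_X=\bigoplus\cO(a_i)$ with all $a_i\ge0$. Composing with a double cover of $\PP_1$ shows that $X$ is convex if and only if every $f$ is free. For free $f$ we put
$$P_f=\bigoplus_{a_i>0}\cO(a_i)\subset f^*T_X,\qquad r(f)=\operatorname{rk}P_f.$$
Let $s\ne t$ be points of $\PP_1$. The fiber $P_f(t)\subset T_{X,f(t)}$ consists of the values at $t$ of the sections of $f^*T_X$ vanishing at $s$. Evaluation at $t$ identifies $H^0(f^*\Omega^1_X)$ with the annihilator of $P_f(t)$. In particular
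$$h^0(f^*\Omega^1_X)=n-r(f).$$

At a free map $f$ with $f(0)=x$, the spaces $\Hom(\PP_1,X)$ and $\Hom(\PP_1,X;0\mapsto x)$ are smooth. Their tangent spaces are $H^0(f^*T_X)$ and the subspace of sections vanishing at $0$. Consequently, at $f$:
\begin{itemize}
\item[(a)] the map $g\mapsto g(0)$ on $\Hom(\PP_1,X)$ is a submersion;
\item[(b)] the map $g\mapsto(g(0),g(\infty))$ on $\Hom(\PP_1,X)$ has rank $n+r(f)$;
\item[(c)] the differential of $g\mapsto g(\infty)$ on $\Hom(\PP_1,X;0\mapsto x)$ has image $P_f(\infty)$.
\end{itemize}
By semicontinuity, every $g$ near $f$ is free and satisfies $r(g)\ge r(f)$.

{\bf (0.2)} We use the smoothing of trees, due to Koll\'ar, Miyaoka and Mori ([KoMiMo 92], [Ko 96, II.7.6]). Let $T$ be a nodal tree of smooth rational curves and $p\in T$ a smooth point. Let $h\colon T\to X$ be free on each component. Then $H^1(T,h^*T_X(-p))=0$.

Choose a smoothing of $T$ over a disc, with a section through $p$. By this vanishing, after shrinking the disc, $h$ extends to the total space and sends the section to $h(p)$. Projectivity of $X$ plays no role here, the Douady space replacing the Hilbert scheme. For small $s\neq0$ we obtain maps $h_s\colon\PP_1\to X$ with $h_s(0)=h(p)$, and:
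\begin{itemize}
\item[(a)] $h_s$ is free and $r(h_s)\ge n-h^0(T,h^*\Omega_X^1)$;
\item[(b)] all $h_s$ lie in one irreducible component of $\Hom(\PP_1,X;0\mapsto h(p))$;
\item[(c)] $h(T)$ lies in the closure of $\bigcup_s h_s(\PP_1)$.
\end{itemize}
Here (a) is semicontinuity. Assertion (b) holds because free maps are smooth points, and because the punctured disc and the stabiliser of $0$ in $\operatorname{Aut}\PP_1$ are connected.

{\bf (0.3)} Taking graphs identifies $\Hom(\PP_1,X)$ with a Zariski open subset of the Douady space of $\PP_1\times X$. This Douady space has countably many irreducible components, and they are compact [Fu 78], [Fu 79].

Let $H$ be an irreducible component of $\Hom(\PP_1,X)$ or of $\Hom(\PP_1,X;0\mapsto x)$. The evaluation maps are meromorphic on the closure of $H$. Therefore
$$Z(H)=\overline{\{(g(0),g(\infty)) : g\in H\}}\subset X\times X$$
is an irreducible compact analytic set. Its dimension is the maximal rank of the evaluation map on the smooth part of $H_{\rm red}$. Since $H$ is invariant under the stabiliser of $0$ in $\operatorname{Aut}\PP_1$, we have
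$$(g(0),g(t))\in Z(H)\qquad\text{for all } g\in H,\ t\in\PP_1.$$
A limit of rational curves of bounded area is a connected union of rational curves. Hence for every $(y,z)\in Z(H)$, the points $y$ and $z$ are joined by a chain contained in a limit of members of $H$. This is the compactness argument underlying Campana's construction of the rational quotient [Ca 92].

{\bf (0.4)} To treat the relative case at the same time, we fix a holomorphic map $\varphi\colon X\to S$ to a reduced complex space. A map $f\colon\PP_1\to X$ is \emph{vertical} if $\varphi\circ f$ is constant. From now on $\Lambda_x$ denotes the set of points joined to $x$ by a chain of vertical rational curves. When $S$ is a point, this is the set considered in the introduction.

A holomorphic map from a reduced connected compact curve to a Stein space is constant. Hence deformations of vertical curves and smoothings of vertical trees are vertical. So are the components of their limits. In particular, if $H$ in (0.3) has one vertical member, then $z\in\Lambda_y$ for all $(y,z)\in Z(H)$.

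{\bf (0.5)} We need two facts on rationally connected projective manifolds. They are simply connected [Ca 91], [KoMiMo 92]. Moreover, a surjective morphism from a projective manifold onto a smooth curve, with rationally connected general fiber, has a section [GHS 03].

In (2.2) and (3.2) we also use the main theorem of [Con 26]: {\it every convex rationally connected complex projective manifold is a rational homogeneous space.}

\section*{1. Free curves of maximal rank}

Let $r$ be the maximum of $r(f)$ over all free vertical maps $f$. We call a free vertical map \emph{maximal} if $r(f)=r$. Let $X^\circ$ be the union of the images of the maximal maps. By (0.1) maximality is an open condition, and $X^\circ$ is open and non-empty.

The following lemma is the infinitesimal description of the rational quotient. For projective varieties it is well known; see [Ko 96, IV.4] and [Sh 10].

{\bf 1.1 Lemma} {\it There is an involutive holomorphic subbundle $\cD\subset T_{X^\circ}$ of rank $r$ such that
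\begin{itemize}
\item[(1)] $f^*\cD=P_f$ for every maximal $f$;
\item[(2)] $P_g(t)\subset\cD_{g(t)}$ whenever $g$ is free and vertical and $g(t)\in X^\circ$.
\end{itemize}}

{\bf Proof.} Let $f$ be maximal and let $g$ be free and vertical, with $f(0)=g(0)=y$. Glue the two sources at $0$ to obtain a map $h\colon T\to X$. By (0.1), $H^0(T,h^*\Omega^1_X)$ is the annihilator of $P_f(0)+P_g(0)$. So a smoothing satisfies
$$r\ \ge\ r(h_s)\ \ge\ \dim\big(P_f(0)+P_g(0)\big).$$
Hence $P_g(0)\subset P_f(0)$. In particular $\cD_y:=P_f(0)$ does not depend on $f$. After reparametrising we obtain (1) and (2).

By (0.1.a) there is a holomorphic family of maximal maps $f_z$, for $z$ near $y$, with $f_z(0)=z$. The spaces $H^0(f_z^*\Omega^1_X)$ have constant dimension $n-r$, so they form a holomorphic vector bundle. Evaluation at $0$ embeds it as a subbundle of $\Omega^1_X$, whose annihilator is $\cD$. Thus $\cD$ is holomorphic.

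Finally write a given point of $X^\circ$ as $f(\infty)$ with $f$ maximal. Near $f$, the map $g\mapsto g(\infty)$ on $\Hom(\PP_1,X;0\mapsto f(0))$ has constant rank $r$. By (0.1.c) and (1), its differential has image $\cD_{g(\infty)}$. Its local image is therefore an $r$-dimensional integral manifold of $\cD$. Such a manifold passes through every point of $X^\circ$, so $\cD$ is involutive. \qed

A priori $X^\circ$ could miss the points where the rational quotient degenerates. The main step is to show that this only happens in the presence of a non-free curve.

{\bf 1.2 Proposition} {\it Suppose that every rational curve contained in $\Lambda_x$ is free. Then $\Lambda_x\subset X^\circ$.}

{\bf Proof.} The hypothesis is the same for all points of $\Lambda_x$, so it suffices to show that $x\in X^\circ$. If $r=0$, constant maps are maximal and there is nothing to prove. Let $r>0$.

Choose a component $H$ of $\Hom(\PP_1,X)$ containing a maximal map. By (0.1.b) we have $\dim Z(H)\ge n+r$. The first projection $Z(H)\to X$ is proper, and its image contains an open set by (0.1.a). So it is surjective. Its fiber over $x$ is therefore non-empty and has dimension at least $r$. By (0.4) we conclude:
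\begin{equation*}
\Lambda_x \text{ contains an irreducible analytic set } W \text{ with } \dim W\ge r. \tag{$*$}
\end{equation*}

Now let $H_1,H_2,\dots$ be the components of $\Hom(\PP_1,X;0\mapsto x)$ which consist of vertical maps. Write $Z(H_i)=\{x\}\times F_i$. We claim that
\begin{equation*}
\Lambda_x\subset\bigcup_iF_i. \tag{$**$}
\end{equation*}
Indeed, let $y\in\Lambda_x$. There are a chain $T$ and a map $h\colon T\to X$, vertical on each component, such that $y\in h(T)$ and $h(p)=x$ for a smooth point $p$. All components map into $\Lambda_x$, so they are free. By (0.2.b) the smoothings $h_s$ belong to a single $H_i$. Their images lie in $F_i$ by (0.3). Since $F_i$ is closed, (0.2.c) gives $y\in F_i$.

By $(*)$, $(**)$ and Baire's theorem, $W\subset F_i$ for some $i$. Thus $\dim F_i\ge r$. All members of $H_i$ are free, so $H_i$ is smooth and
$$\dim F_i=\max_{f\in H_i}r(f)$$
by (0.1.c). Hence $H_i$ contains a maximal map, and $x\in X^\circ$. \qed

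\section*{2. Classes which contain only free curves}

{\bf 2.1 Theorem} {\it Suppose that every rational curve contained in $\Lambda_x$ is free in $X$. Then:
\begin{itemize}
\item[(1)] $\Lambda_x$ is a rationally connected projective submanifold of dimension $r$, and a leaf of $\cD$.
\item[(2)] There are arbitrarily small neighborhoods $U$ of $\Lambda_x$ with a proper holomorphic submersion $U\to B$ onto a ball, whose fibers are leaves of $\cD$.
\item[(3)] $\Lambda_x$ is convex.
\end{itemize}}

{\bf Proof.} (1) By (1.2) there is a maximal map $f$ with $f(0)=x$. Let $H$ be its component in $\Hom(\PP_1,X;0\mapsto x)$, and write $Z(H)=\{x\}\times F$. Then $F$ is an irreducible compact analytic set of dimension $r$, and
$$x\in f(\PP_1)\subset F\subset\Lambda_x\subset X^\circ .$$
As in the proof of (1.1), $F$ contains an $r$-dimensional integral manifold of $\cD$. So $T_F=\cD$ on a non-empty open subset of the connected manifold $F_{\rm reg}$, hence on all of $F_{\rm reg}$.

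It follows that the local sections of $\cD$ preserve the ideal sheaf $I_F$. Their flows preserve $F$, and therefore also $\operatorname{Sing}F$. If $\operatorname{Sing}F$ were non-empty, its tangent space at one of its smooth points would contain the $r$-dimensional fiber of $\cD$. This contradicts $\dim\operatorname{Sing}F<r$. So $F$ is smooth. Being a compact connected integral manifold, it is a leaf of $\cD$.

Let $g$ be a vertical rational curve meeting $F$. It lies in $\Lambda_x$, so it is free and contained in $X^\circ$. Its differential $\cO(2)\to g^*T_X$ takes values in $P_g$. By (1.1) the curve is tangent to $\cD$, and so it lies in the leaf $F$. Induction on the length of a chain gives $\Lambda_x=F$.

We may assume $r>0$. The bundle $f^*T_F=P_f$ is ample. The same holds for the small deformations of $f$ in $F$, which cover an open subset of $F$. Therefore
$$H^0(F,\Omega^p_F)=0\qquad\text{for all }p>0 .$$
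Since $F$ is K\"ahler, it is projective by Kodaira's theorem. It is rationally connected because $f^*T_F$ is ample.

(2) By (0.5) the compact leaf $F$ is simply connected, so its holonomy is trivial. Reeb's stability theorem provides arbitrarily small saturated neighborhoods $U$, each with a diffeomorphism $U\simeq F\times B$ taking the leaves to the sets $F\times\{b\}$. Here $B$ is a small holomorphic transversal to $F$, which we may take to be a ball. The projection $U\to B$ along the leaves is holomorphic, since the foliation is.

(3) By (2) the normal bundle of $F$ is trivial. For $g\colon\PP_1\to F$ we thus have an exact sequence
$$0\to g^*T_F\to g^*T_X\to\cO^{\oplus(n-r)}\to0 .$$
The middle term is globally generated, so the second map is surjective on global sections. Hence $H^1(g^*T_F)$ injects into $H^1(g^*T_X)=0$. \qed

{\bf 2.2 Corollary} {\it In the situation of (2.1), $\Lambda_x$ is a rational homogeneous space, and it has a neighborhood biholomorphic to $\Lambda_x\times B$.}

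{\bf Proof.} By (2.1) and [Con 26], $F=\Lambda_x$ is rational homogeneous. Then $H^1(F,T_F)=0$ by [Bo 57], so $F$ is locally rigid. The family $U\to B$ is therefore trivial near $F$ by [FG 65]. \qed

{\bf 2.3 Remark} It is not enough to assume that the rational curves passing through $x$ are free. This holds at a very general point of any compact K\"ahler manifold. For instance, on the blow-up of $\PP_2$ at one point it holds for every $x$ outside the exceptional curve. Here $\Lambda_x$ is the whole surface, which is not convex.

\section*{3. Convex manifolds and contractions}

{\bf 3.1 Theorem} {\it For a compact K\"ahler manifold $X$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is convex.
\item[(2)] There is a holomorphic submersion $\pi\colon X\to Y$ onto a compact K\"ahler manifold without rational curves, all of whose fibers are convex rationally connected projective manifolds.
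\end{itemize}
The map $\pi$ is unique up to isomorphism.}

{\bf Proof.} Assume (2). Every $f\colon\PP_1\to X$ maps into a fiber $F$. So $f^*T_X$ is an extension of a trivial bundle by $f^*T_F$, and $H^1(f^*T_X)=0$. Moreover the fibers of $\pi$ are exactly the classes for rational chain connectedness, which gives uniqueness.

Assume (1), and take $S$ to be a point in (0.4). Then (1.2) and (2.1) apply to every $x$. Thus $\cD$ is a subbundle of $T_X$ on all of $X$, and its leaves are the sets $\Lambda_x$. Let $Y$ be the space of leaves. By (2.1.2), distinct leaves have disjoint saturated neighborhoods, so $Y$ is Hausdorff. The balls $B$ are charts on $Y$. The transition maps are holomorphic, since the maps $U\to B$ have local holomorphic sections. So $Y$ is a compact complex manifold and $\pi\colon X\to Y$ is a submersion. Its fibers have the required properties by (2.1).

If $\omega$ is a K\"ahler form on $X$, the fiber integral $\pi_*(\omega^{r+1})$ is a smooth, closed and positive $(1,1)$-form. Hence $Y$ is K\"ahler.

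Finally let $g\colon\PP_1\to Y$ be holomorphic, and put $X'=X\times_Y\PP_1$. This is a connected submanifold of $X\times\PP_1$, hence K\"ahler. On a fiber $F$ of $X'\to\PP_1$ there is an exact sequence
$$0\to\Omega^1_F\to\Omega^2_{X'}|_F\to\Omega^2_F\to0 .$$
The outer terms have no sections. Thus $H^0(X',\Omega^2_{X'})=0$, and $X'$ is projective. By (0.5) the map $X'\to\PP_1$ has a section, so $g$ lifts to a map $\PP_1\to X$. The image of the lift lies in some $\Lambda_x$, that is, in a fiber of $\pi$. Hence $g$ is constant. \qed

{\bf 3.2 Corollary} {\it The convex compact K\"ahler manifolds are exactly the holomorphic fiber bundles with rational homogeneous fiber over compact K\"ahler manifolds without rational curves.}

{\bf Proof.} If $X$ is convex, the map $\pi$ of (3.1) is locally trivial with rational homogeneous fiber by (2.2).

Conversely, let $\pi\colon X\to Y$ be such a bundle. The line bundle $-K_{X/Y}$ is relatively ample. Adding a large multiple of the pull-back of a K\"ahler class of $Y$ to its first Chern class gives a K\"ahler class on $X$. The fibers are convex, since their tangent bundles are globally generated. So $X$ is convex by (3.1). \qed

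The relative version of (2.1) gives the following criterion. It should be compared with [DPS 94, 5.2] and [SW 04, 4.4], where $X$ is projective and the positivity assumption is global.

{\bf 3.3 Theorem} {\it Let $\varphi\colon X\to S$ be a surjective holomorphic map with connected fibers from a compact K\"ahler manifold to a normal complex space, and let $s\in S$. Suppose that $\varphi^{-1}(s)$ is rationally chain connected and that all rational curves in it are free in $X$. Then $S$ is smooth at $s$, and $\varphi$ is a submersion over a neighborhood of $s$.}

{\bf Proof.} Use $\varphi$ in (0.4). For $x\in\varphi^{-1}(s)$ we have $\Lambda_x=\varphi^{-1}(s)$. Let $V$ be a Stein neighborhood of $s$, and choose $q\colon U\to B$ as in (2.1.2) with $U\subset\varphi^{-1}(V)$. The fibers of $q$ are compact and connected, so they are contracted by $\varphi$. Hence $\varphi|_U=\psi\circ q$ for a holomorphic map $\psi\colon B\to V$.

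Since $\varphi$ is proper, there is a neighborhood $V'$ of $s$ with $\varphi^{-1}(V')\subset U$. The fibers of $\varphi$ over $V'$ are compact and connected, so they are contracted by $q$. Therefore $\psi\colon\psi^{-1}(V')\to V'$ is proper and bijective. As $V'$ is normal, it is an isomorphism. \qed

{\bf 3.4 Example} The K\"ahler assumption cannot be omitted. Let $X$ be the twistor space of a flat real four-dimensional torus. It is the quotient of the total space $E$ of $\cO(1)^{\oplus2}\to\PP_1$ by a lattice of sections. Every rational curve in $X$ lifts to $E$. The bundle $T_E$ is an extension of the pull-back of $\cO(2)$ by the pull-back of $\cO(1)^{\oplus 2}$. Hence $X$ is convex.

Two points of $E$ in different fibers lie on a section, so $\Lambda_x=X$ for all $x$. But $\pi_1(X)={\mathbb Z}^4$, so $X$ is not a rationally connected projective manifold. Here the compactness used in (0.3) fails.

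\end{document}
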